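\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,left=3.25cm,right=3.25cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Lattices and the intersection pairing of $\mathrm{SL}_3$ webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ap}{\mathbb{A}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
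\newcommand{\SL}{\mathrm{SL}}
\newcommand{\trop}{^{\mathrm{trop}}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
Shen, Sun and Weng defined an intersection number for two $\SL_3$ webs on a marked surface and proposed that it realises the canonical pairing of Fock--Goncharov duality. We prove this, for the duality given by the web basis, for all webs in a polygon. The proof applies to any unpunctured surface, provided that the web which serves as the tropical point cuts the surface into discs. As a consequence, the web basis of a polygon satisfies tropical reciprocity. The main tool is an asymmetric invariant $\kappa(M,N)$ of lattices, analogous to one in work of Jensen, King and Su on the quantum Grassmannian.

\medskip
\noindent\emph{2020 Math. Subj. Class.} 13F60 (primary), 20E42, 57K31 (secondary).
\end{abstract}

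\maketitle

\section{Introduction}

Fock and Goncharov \cite{FG06,FG09} conjectured that the functions on a moduli space of local systems on a marked surface have a canonical basis, indexed by the tropical points of a dual moduli space. Tropicalising a basis element and evaluating it at a tropical point gives the \emph{canonical pairing}. For $\SL_2$, they showed that the tropical points are laminations and that the pairing is given by their geometric intersection number. In higher rank, a comparable description has been missing.

For $\SL_3$, the role of curves is taken by the webs of Kuperberg \cite{Ku}. Douglas and Sun \cite{DS} identified reduced webs with tropical points. Duality maps based on webs were then constructed by Kim \cite{Kim} and, for unpunctured surfaces, by Ishibashi and Kano \cite{IK}, using the basis of Ishibashi and Yuasa \cite{IY}. Thus a web $V$ with ends at the marked points gives a function $[V]$, with tropicalisation $V\trop$, while a web $W$ with ends between the marked points gives a tropical point $\ell_W$. The canonical pairing for the web basis is $V\trop(\ell_W)$.

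Shen, Sun and Weng \cite{SSW} introduced an intersection number $\II(W,V)$, in which a crossing counts $1/3$ or $2/3$ according to its sign, and the total is minimised. They proved that the coordinates of $\ell_W$ are the intersection numbers of $W$ with the arcs and tripods of a triangulation, and they proposed \cite[\S1.2]{SSW} that $\II$ realises the canonical pairing in general. Earlier, Le \cite{Le} had expressed the tropical Fock--Goncharov coordinates for $\SL_n$ as lengths of minimal networks in the affine building. Both results concern very small trees $V$. A general web has many cycles, and we know of no earlier treatment of this case, even in a polygon.

Our main tool is analogous to the invariant $\kappa(M,N)$ that Jensen, King and Su \cite{JKS} attach to two modules in the Grassmannian cluster category. For modules of rank one, it is the least $r$ with $t^rM\subseteq N$, and it is a maximum of differences of heights \cite[Lemma~7.1]{JKS}. It is not symmetric in $M$ and $N$, and they observe that it gives leading exponents of Pl\"ucker coordinates \cite[Remark~7.3]{JKS}. Our invariant is given by the same formula for lattices of volume one in a three-dimensional space, where the asymmetry produces the weights $1/3$ and $2/3$. If a lattice is put at each vertex of $V$, then the sum of $\kappa$ over the edges bounds the degree of $[V]$. Our main result comes from showing that the best such bound is attained.

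We say that $W$ \emph{fills} the surface if all its faces are simply connected. In a polygon, every reduced web fills.

\begin{theorem}[Theorem~\ref{thm:main}]
Let $V$ and $W$ be reduced webs, as above, on an unpunctured marked surface. If $W$ fills the surface, then
\[
 V\trop(\ell_W)=\II(W,V).
\]
\end{theorem}

Sliding the ends along the boundary exchanges the roles of the two webs. Fock and Goncharov \cite{FG09} predicted that the pairing is unaffected by such an exchange. For theta functions this is a theorem of Cheung, Magee, Mandel and Muller \cite{CMMM}. We obtain it for webs.

\begin{theorem}[Theorem~\ref{thm:recip}]
If $V$ and $W$ both fill the surface, and in particular if the surface is a polygon, then $V\trop(\ell_W)=W\trop(\ell_V)$.
\end{theorem}

The proof passes through a flat surface $\Sigma$ with cone points, built from the complex dual to $W$, on which $\kappa$ defines an asymmetric length. We compare both sides of the main theorem with the least length $L(V)$ of a copy of $V$ in $\Sigma$. To reach $\II(W,V)$, we show that a shortest copy can be found in the dual graph of $W$. To reach $V\trop(\ell_W)$, we rotate the flat structure slightly, after which the leading coefficient of $[V]$ becomes a product of local factors. If a factor vanished, then $V$ could be shortened. In both arguments we temporarily give up planarity, and recover $V$ at the end from the skein relations.

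Several ingredients have precedents. Fontaine, Kamnitzer and Kuperberg \cite{FKK} embedded the duals of webs in buildings, and flat surfaces are mapped to buildings in \cite{KNPS,Pa,LTW}. The deformation in Section~\ref{sec:int} is modelled on the proof of the saturation theorem by Knutson and Tao \cite{KT}, and on its refinement by Karzanov \cite{Ka}. The use of a generic angle to exclude finite networks is familiar from Gaiotto, Moore and Neitzke \cite{GMN}.

We do not prove the proposal of \cite{SSW} in its full generality. Punctures and non-filling $W$ are not treated, and we make no comparison between webs and theta functions.

Section~\ref{sec:webs} contains the background on webs, and Section~\ref{sec:kappa} the properties of $\kappa$. In Section~\ref{sec:flat}, we build $\Sigma$ and a family of lattices over it. Shortest placements of webs in $\Sigma$ are introduced in Section~\ref{sec:short}. We relate them to intersection numbers in Section~\ref{sec:int} and to leading coefficients in Section~\ref{sec:lead}. The two theorems are deduced in Section~\ref{sec:pairing}.

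\section{Webs and their intersection numbers}\label{sec:webs}

Let $S$ be a compact connected oriented surface, with a finite set $\MM\subset\partial S$ of marked points that meets every boundary component. We assume that $|\MM|\geq2$. If $S$ is a disc, then we assume that $|\MM|\geq3$ and call $S$ a \emph{polygon}.

A \emph{decorated local system} $\cE$, over a field containing $\CC$, is a rank three local system $E$ on $S$ with a flat volume form, together with a non-zero vector $v_o$ and a non-zero covector $f_o$ at each $o\in\MM$, such that $f_o(v_o)=0$.

A \emph{diagram} $X$ is a finite directed graph, in which circles are allowed as components, together with a homotopy class of maps to $S$. Each vertex is a trivalent source, a trivalent sink or a univalent \emph{end}, and the ends are held at marked points. Put the volume form at each sink and its dual at each source. At an end $o$, put $v_o$ if the edge starts there and $f_o$ if it finishes there. Contracting along the edges gives a function $[X]$ of $\cE$, which is defined up to sign. A \emph{web} is a diagram that is embedded, except that its ends may coincide.

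The skein relations \cite{Ku,FP,IY} give the following rules.
\begin{itemize}
\item[(R1)] Delete an edge from a source to a sink, together with these two vertices, and join the loose edges in the two ways allowed by their orientations. The resulting diagrams satisfy $[X]=\pm[X']\pm[X'']$. Read in another order, this relation removes a crossing.
\item[(R2)] A contractible circle may be replaced by a scalar.
\item[(R3)] Suppose that a square face has sources $a,a'$ and sinks $b,b'$. Then $[X]$ is a combination of two webs. In one, the four sides are replaced by arcs $b\to a$ and $b'\to a'$. In the other, they are replaced by arcs $b\to a'$ and $b'\to a$.
\item[(R4)] Up to a scalar, a bigon with source $a$ and sink $b$ may be replaced by an arc $b\to a$. Likewise, a triangular face with corners $a$, $b$ and $o\in\MM$ may be replaced by arcs $b\to o$ and $o\to a$.
\item[(R5)] If a monogon or bigon has exactly one corner in $\MM$, then $[X]=0$.
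\end{itemize}
A web is \emph{reduced} if none of (R2)--(R5) applies. Reduced webs are considered up to isotopy and reordering of parallel components. They are the reduced $\mathcal X$-webs of \cite{SSW}. The rules express any $[X]$ as a linear combination of functions of reduced webs.

Fix an ideal triangulation of $S$. Let $X_1,\dots,X_N$ be its edges, each taken with both orientations, together with one tripod in each triangle, directed towards its centre. Up to sign, the functions $x_j=[X_j]$ are the Fock--Goncharov coordinates \cite{FG06}, and they are algebraically independent.

\begin{theorem}[\cite{IY,IOS}]\label{thm:basis}
\begin{itemize}
\item[(a)] The functions of the reduced webs are linearly independent.
\item[(b)] Every $[X]$ is a Laurent polynomial in the $x_j$.
\item[(c)] Every monomial $x^{\bn}$ with non-negative exponents is a non-zero multiple of $[V_{\bn}]$, for some reduced web $V_{\bn}$.
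\end{itemize}
\end{theorem}

These statements are proved for the skein algebra in \cite{IY}, and the skein algebra is identified with an algebra of functions in \cite{IOS}. For polygons, see also \cite{Ku,FP}. The web $V_{\bn}$ consists of parallel arcs and thickened tripods.

By (a), it makes sense to say that a reduced web \emph{occurs} in $[X]$. By (b), we can define
\[
 V\trop(\ell)=\max\{\langle\bn,\ell\rangle : x^{\bn}\text{ appears in }[V]\},
 \qquad \ell\in\RR^N.
\]

An \emph{$\cA$-web} is an embedded web whose ends are distinct points of $\partial S\smallsetminus\MM$. It is \emph{non-elliptic} if it has no contractible circles and every internal disc face has at least six sides. It is \emph{reduced} if, in addition, every disc face that meets $\partial S$ in a single side, containing no marked point, has at least five sides. It \emph{fills} $S$ if every component of its complement is simply connected. In a disc, a non-elliptic web has no closed components, by Euler's formula, and so it fills.

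\begin{definition}[{\cite[\S2.3]{SSW}}]
Suppose that a diagram is drawn transversely to an $\cA$-web $W$. A crossing has weight $1/3$ if $W$ passes towards the right of the diagram, and $2/3$ otherwise. The sum of the weights is the \emph{cost} of the drawing. The \emph{intersection number} $\II(W,V)$ is the least cost of a drawing of $V$ in its homotopy class.
\end{definition}

By \cite[Thm~1.1]{SSW}, the tropical point of a reduced $\cA$-web $W$ has coordinates
\begin{equation}\label{eq:ell}
 \ell_W=\bigl(\II(W,X_1),\dots,\II(W,X_N)\bigr).
\end{equation}

For example, let $S$ be a triangle and let $W$ be a tripod with one end on each side. The inward tripod $x_0$ has coordinate $1$. With a suitable numbering, the arcs $x_{12},x_{23},x_{31}$ have coordinate $1/3$ and their reverses have coordinate $2/3$. The outward tripod $V$ has $[V]=(x_{12}x_{23}x_{31}+x_{21}x_{32}x_{13})/x_0$. Hence $V\trop(\ell_W)=\max(1,2)-1=1$, which is indeed $\II(W,V)$.

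\section{The invariant $\kappa(M,N)$ for lattices}\label{sec:kappa}

Let $K$ be the field of series $\sum c_it^{r_i}$, with $c_i\in\CC$ and real exponents $r_i\to\infty$. It is complete for the $t$-adic valuation. We write $\deg$ for minus the valuation, $\cO$ for the valuation ring and $\mathfrak m$ for its maximal ideal.

By a \emph{lattice} we mean the $\cO$-span $M$ of a basis of $K^3$ of determinant one. Put $\ol M=M/\mathfrak mM$. For $w\neq0$, let $\deg_Mw$ be the least $r$ with $t^rw\in M$. The image of this $t^rw$ in $\ol M$ is the \emph{reduction} of $w$.

\begin{definition}
For two lattices $M$ and $N$, put
\[
 \kappa(M,N)=\min\{r: t^rM\subseteq N\}=\max_{w\neq0}\,(\deg_Nw-\deg_Mw).
\]
The map $\ol M\to\ol N$ induced by $t^{\kappa(M,N)}$ is the \emph{leading map}.
\end{definition}

Let $\Ap=\{x\in\RR^3: x_1+x_2+x_3=0\}$ and, for $x\in\Ap$, let $M_x=\bigoplus_j t^{x_j}\cO e_j$. Then
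\begin{equation}\label{eq:max}
 \kappa(M_x,M_y)=\kappa(y-x),\qquad\text{where }\kappa(u)=\max_ju_j .
\end{equation}
The leading map is the projection onto those coordinates for which the maximum is attained. Note that $\kappa(-u)\leq2\kappa(u)$.

\begin{remark}
In \cite{JKS}, $\kappa(M,N)$ is the codimension of the space of module maps in the space of maps between the fibres at a chosen vertex. Two modules of rank one can be embedded in a common module so that these fibres coincide. The module maps are then the scalars $c$ with $cM\subseteq N$. Our definition differs only in that it normalises by the volume instead of by a vertex, and \eqref{eq:max} is the counterpart of \cite[Lemma~7.1]{JKS}.
\end{remark}

Let $\omega_j=e_j-\frac13(1,1,1)$, so that $\kappa(-\omega_j)=1/3$ and $\kappa(\omega_j)=2/3$. A non-zero vector in $\Ap$ is \emph{singular} if it is a multiple of some $\omega_j$, and \emph{regular} otherwise. It is \emph{null} if it is a positive multiple of some $-\omega_j$, that is, if its largest coordinate occurs twice. The six singular rays cut $\Ap$ into \emph{chambers}.

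The following inequality will show that the skein relations do not increase length.

\begin{lemma}\label{lem:square}
Any four lattices satisfy
\[
 \kappa(B,A)+\kappa(B',A')\leq\kappa(A,B)+\kappa(A,B')+\kappa(A',B)+\kappa(A',B').
\]
\end{lemma}

\begin{proof}
Choose $w$ with $\deg_Aw-\deg_Bw=\kappa(B,A)$, and choose $w'$ similarly for $\kappa(B',A')$. By the theory of elementary divisors, some basis of $K^3$ reduces to a basis of $\ol A$ and also to a basis of $\ol{A'}$. One of its three members, say $z$, has reduction independent of that of $w$ in $\ol A$ and independent of that of $w'$ in $\ol{A'}$.

Choose $y$ so that $w,y,z$ reduce to a basis of $\ol A$. Then
\[
 \deg_Aw+\deg_Ay+\deg_Az=\deg\det(w,y,z)\leq\deg_Bw+\deg_By+\deg_Bz .
\]
Hence $\kappa(B,A)\leq\kappa(A,B)+\deg_Bz-\deg_Az$. In the same way, $\kappa(B',A')\leq\kappa(A',B')+\deg_{B'}z-\deg_{A'}z$. Now add these, and use $\deg_Bz-\deg_{A'}z\leq\kappa(A',B)$ and $\deg_{B'}z-\deg_Az\leq\kappa(A,B')$.
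\end{proof}

We also need a model for a family of lattices near a cone point. For $m\geq3$, an \emph{$m$-circuit} $P$ consists of vectors $p_i\in\CC^3$ and covectors $q_i$, for $i\in\ZZ/m$, such that $q_i(p_j)=0$ if and only if $j\in\{i,i+1\}$. Any three consecutive $p_i$ form a basis, as do any three consecutive $q_i$.

Let $\Ap_m$ be the cone of angle $2\pi m/3$ obtained by gluing $2m$ chambers in a cycle. Label its null rays by the $p_i$, and label the ray between $p_i$ and $p_{i+1}$ by $q_i$. Each chamber is then labelled by a flag $(p,q)$. Chambers that are three steps apart have opposite flags.

Let $y$ be a point of the closed chamber $(p,q)$, with coordinates sorted so that $y_1\geq y_2\geq y_3$. Choose a basis $g_1,g_2,g_3$ of $\CC^3$ of determinant one, with $g_3=p$ and $q(g_2)=0$, and put
\[
 M^P_y=t^{y_1}\cO g_1\oplus t^{y_2}\cO g_2\oplus t^{y_3}\cO g_3 .
\]
This does not depend on the basis, and the definitions for adjacent chambers agree on their common ray. The flags of any four consecutive chambers are adapted to a single basis. Hence, on their union, $M^P_y=gM_y$ for some $g\in\SL_3(\CC)$.

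If $y$ is inside the chamber $(p,q)$, then both leading maps between $M^P_0=\cO^3$ and $M^P_y$ have rank one. The map into $\CC^3$ has image $\CC p$, and the map out of $\CC^3$ has kernel $\ker q$. The standard basis defines the \emph{standard $3$-circuit}, for which $M^P_y=M_y$.

\begin{lemma}\label{lem:prime}
For $m\geq3$, the $2m$ polynomials $q_i(p_i)$ and $q_i(p_{i+1})$ generate a prime ideal. The $m$-circuits are dense in its zero set.
\end{lemma}

\begin{proof}
Every component of the zero set in $\CC^{6m}$ has dimension at least $4m$. Suppose that exactly $k\geq1$ of the $2m$ vectors and covectors vanish. The others form at most $k$ chains, and so this locus has dimension at most $2(2m-k)+k<4m$.

Now suppose that none vanishes and that exactly $k$ of the pairs $p_i,p_{i+1}$ are proportional. For $k<m$, this locus has dimension at most $2m+2(m-k)+k=4m-k$. For $k=m$, it has dimension $3m+2<4m$. The locus with $k=0$ is irreducible, and there the equations have independent differentials with respect to the $q_i$. Thus the zero scheme is an irreducible, generically reduced complete intersection, and hence it is reduced. The circuits form a non-empty open subset.
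\end{proof}

\section{Constructing lattices from a web}\label{sec:flat}

From now on, $W$ is a non-elliptic $\cA$-web that fills $S$. Its \emph{dual complex} $D\subset S$ has a vertex in each face of $W$, an arrow across each edge and a triangle around each trivalent vertex. Each arrow is directed so that its crossing with $W$ has weight $1/3$. The sides of a triangle then form a directed cycle. Since $W$ fills, $D$ is a deformation retract of $S$.

We extend $D$ to a flat surface $\Sigma$, homeomorphic to the interior of $S$. Make each arrow a copy of the vector $-\omega_j$, and make the triangles equilateral. Each end of $W$ corresponds to a side of an arrow that has no triangle, and there we attach a perpendicular half-infinite strip. Each arc of $\partial S$ between two consecutive ends corresponds to a gap between two strips, at a vertex of $D$. We fill the gap with an infinite sector of angle $4\pi/3$ or $5\pi/3$. Exactly one of these two angles makes the null directions of the two strips match across the sector, and we choose that one. If $W$ is empty, then we take $\Sigma=\Ap$, as a single sector.

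The vertices of $D$ are the \emph{special} points of $\Sigma$, and all other points are \emph{ordinary}. Near a special point, $\Sigma$ is a cone $\Ap_m$. Here $m\geq3$, because $W$ is non-elliptic. Thus the universal cover $\widetilde\Sigma$ is a CAT(0) space, and the word \emph{geodesic} will always refer to its Euclidean metric. Since the sectors have positive angle, the essential loops of bounded length in $\Sigma$ stay in a compact set.

Let $\Pi\subset\Ap$ be the group generated by the $\omega_j$, and let $\sigma$ be the cyclic permutation of the coordinates. The ordinary points are covered by charts to $\Ap$ whose transition maps have the form $x\mapsto\sigma^ix+\gamma$, with $\gamma\in\Pi$. In these charts, the special points lie in $\Pi$.

We may compose all the charts with the rotation of $\Ap$ through an angle $\theta$. This replaces $\Pi$ by a rotated copy $\Pi_\theta$. The words null, singular, regular and chamber will refer to the rotated charts. The \emph{length} of a piecewise straight path is the sum of $\kappa(u)$ over its segments $u$. We call $\theta$ \emph{generic} if $\Pi_\theta$ contains no singular vector. This excludes only countably many angles.

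For generic $\theta$, straight segments between special points are regular, and so are closed straight lines. Call a finite set $Z\subset\Sigma$ \emph{general} if it contains the special points and every straight segment with both ends in $Z$ is regular. The vector of such a segment lies in $\sigma^iz'-z+\Pi_\theta$, and $\sigma^i-1$ is invertible when $\sigma^i\neq1$. Hence, for generic $\theta$, any finite set containing the special points becomes general after an arbitrarily small motion of its ordinary points.

A \emph{honeycomb} is a non-empty finite directed graph, mapped to $\Sigma$ so that its edges are null segments, with the following property. Each vertex that is not at a special point is a trivalent source or sink, whose edges have three different directions.

\begin{lemma}\label{lem:honey}
If $\theta$ is generic, then there are no honeycombs.
\end{lemma}

\begin{proof}
For each edge, choose a chart in which its direction is $-\omega_3$. The sum of the edge vectors in these charts is a null vector. We can also compute this sum by collecting the contributions of the vertices. A special point contributes an element of $\Pi_\theta$. Any other vertex contributes $\pm(x+\sigma x+\sigma^2x)=0$ modulo $\Pi_\theta$, where $x$ is its position in one chart. Thus $\Pi_\theta$ contains a null vector, which is a contradiction.
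\end{proof}

The local models of Section~\ref{sec:kappa} can be glued together, with no restriction on the circuits.

\begin{proposition}\label{prop:glue}
Let $\theta$ be generic and let $Q\subset\Sigma$ be compact. For each special point $z$, of angle $2\pi m/3$, choose an $m$-circuit $P_z$. For ordinary $z$, let $P_z$ be the standard $3$-circuit. Then there is a local system $E$ over $K$ on $\Sigma$, with a volume form and with lattices $\phi(x)\subset E_x$ for $x$ near $Q$, that has the following property. Near each $z\in Q$, there is a flat trivialisation of volume one in which $\phi(x)=M^{P_z}_{x-z}$.
\end{proposition}

\begin{proof}
Choose a compact subsurface that is a deformation retract of $\Sigma$ and whose interior contains $Q$ and the special points. We may assume that it is triangulated by flat triangles, with a general set of vertices. On each triangle $\tau$, choose a chart, take $E$ to be trivial and put $\phi(x)=M_x$. A change of chart acts by a monomial matrix of determinant one, so we may use a common chart when discussing two adjacent triangles.

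To glue the triangles $\tau,\tau'$ along an interior edge $e$ with ends $y,z$, we need a matrix $k_e\in\SL_3(K)$ that fixes $M_y$ and $M_z$. A matrix of determinant one fixes $M_x$ if and only if its $(i,j)$ entry has valuation at least $x_i-x_j$. Since $e$ is regular, for each $i\neq j$ this condition is strictly stronger at one end than at the other. Therefore $k_e$ fixes $M_x$ for all $x$ near an interior point of $e$. Furthermore, the reductions of $k_e$ at $y$ and $z$ are opposite triangular matrices with the same diagonal, and every such pair of determinant one arises. These two matrices preserve the flags of the chambers that contain $e$ at $y$ and at $z$.

We first solve the gluing problem modulo $\mathfrak m$. The corner of $\tau$ at $z$ meets at most four chambers. So there is a volume-preserving map $c_{z\tau}\colon\ol{M_z}\to\CC^3$ that takes their coordinate flags to their flags in $P_z$, and we are free to compose it with a diagonal matrix of determinant one. The matrices $c_{y\tau}^{-1}c_{y\tau'}$ and $c_{z\tau}^{-1}c_{z\tau'}$ are triangular in the required sense. Let $\chi_e$ be the ratio of their diagonals.

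Order the triangles so that each has an \emph{exit} side, which is either on the boundary or shared with a later triangle. Treat the triangles in this order. For each of the other two sides $e$ that is interior, adjust the corner between $e$ and the exit so that $\chi_e=1$. This affects only $e$ and the exit. At the end, $\chi_e=1$ for every interior edge, and we can choose matrices $k_e$ with these reductions. The monodromy around each interior vertex $z$ then lies in $\SL(M_z)$ and is congruent to $1$ modulo $t^r$, for some $r>0$.

We now correct the $k_e$. Let $\mathfrak g_e$ be the $\cO$-module of traceless matrices that preserve both $M_y$ and $M_z$. Multiply each $k_e$ by $\exp(\zeta_e)$, with $\zeta_e\in t^r\mathfrak g_e$. Modulo $t^{2r}$, the change in the monodromies is given by a linear map
\[
 \bigoplus_{e\text{ interior}}\mathfrak g_e\longrightarrow\bigoplus_{z\text{ interior}}\mathfrak{sl}(M_z).
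\]
We claim that this map is surjective. By Nakayama's lemma, we may check this modulo $\mathfrak m$. Suppose that the elements $\eta_z\in\mathfrak{sl}_3(\CC)$ annihilate the image under the trace form, and put $\eta_z=0$ at boundary vertices. Pairing with strictly triangular matrices shows that $\eta_z$ preserves the flag of every edge at $z$. Pairing with diagonal matrices shows that the eigenvalues at the two ends of an edge agree up to sign. Hence every $\eta_z$ is nilpotent.

The flags of consecutive edges at an interior vertex $z$ are at most three steps apart. If they are two steps apart, then $\eta_z$ also preserves the flag between them. So either two consecutive flags are opposite, or $\eta_z$ preserves every flag of $P_z$. In both cases $\eta_z$ preserves two opposite flags, and so $\eta_z=0$. This proves the claim.

We can therefore make the monodromies trivial modulo $t^{2r}$, without changing any reductions. By iteration and completeness, we can make them trivial. The resulting local system extends over the interior vertices, and then to $\Sigma$. Near such a vertex $z$, in a suitable trivialisation, the lattices on $\tau$ are $g_\tau M_{x-z}$, where $g_\tau\in\SL_3(\cO)$ reduces to $c_{z\tau}$. A matrix congruent to $1$ modulo $\mathfrak m$ fixes $M_u$ for all small $u$, so these lattices agree with the model near $z$.
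\end{proof}

By subdividing a path in $Q$ into short pieces, we obtain two consequences.
\begin{itemize}
\item[(T1)] Transport along a path of length $r$ from $x$ to $y$ takes $t^r\phi(x)$ into $\phi(y)$.
\item[(T2)] Suppose that the path is a regular straight segment with no special point in its interior. Then the induced map $\ol{\phi(x)}\to\ol{\phi(y)}$ is a non-zero multiple of $w\mapsto q(w)p$. Here $q$ comes from the chamber in which the path leaves $x$, and $p$ from the chamber in which it reaches $y$.
\end{itemize}
For (T2), note that the leading maps on the two sides of an interior point of the segment are projections onto the same coordinate.

For $x,y\in\widetilde\Sigma$, let $d(x,y)$ be the infimum of the lengths of paths from $x$ to $y$.

\begin{lemma}\label{lem:dist}
For any $\theta$, the geodesic from $x$ to $y$ has length $d(x,y)$. Moreover,
\begin{equation}\label{eq:square}
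 d(b,a)+d(b',a')\leq d(a,b)+d(a,b')+d(a',b)+d(a',b').
\end{equation}
\end{lemma}

\begin{proof}
By continuity, we may assume that $\theta$ is generic and that the points lie over a general set. The geodesics then consist of regular segments. Apply Proposition~\ref{prop:glue}, with $Q$ containing these geodesics and any competing path.

Suppose that a geodesic passes through a special point, arriving with vector $p$ and leaving with covector $q$. Its two directions make angles less than $\pi/3$ with the rays $p$ and $q$ respectively. If these rays were adjacent, then the geodesic would have an angle less than $\pi$. Hence $q(p)\neq0$. By (T2), the length of the geodesic is therefore $\kappa(\phi(x),\phi(y))$. By (T1), the competing path is no shorter. Now \eqref{eq:square} follows from Lemma~\ref{lem:square}.
\end{proof}

Two special cases of \eqref{eq:square} are
\begin{equation}\label{eq:small}
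 d(b,a)\leq2d(a,b),\qquad d(b,o)+d(o,a)\leq d(a,b)+d(a,o)+d(o,b).
\end{equation}

\section{Shortest placements}\label{sec:short}

Each marked point $o$ lies on the arc of $\partial S$ belonging to one of the sectors of $\Sigma$. Let $z_o$ be the apex of that sector. For any $\theta$, each sector contains an open half-plane bounded by two singular rays from its apex. We choose one, and call its bisecting ray the \emph{slit} of the sector.

A \emph{placement} of a diagram $X$ is a piecewise straight map from its graph to $\Sigma$ that sends each end at $o$ to $z_o$. It must lie in the given homotopy class when the ends are prolonged along the slits. Its \emph{length} is the sum of the lengths of its edges, not including the prolongations. Its \emph{reverse length} is defined in the same way, with every edge traversed backwards. Let $L_\theta(X)$ be the infimum of the lengths of placements. Since a small rotation changes $\kappa$ by a factor uniformly close to $1$,
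\begin{equation}\label{eq:cont}
 L_\theta(X)\to L_0(X)\qquad\text{as }\theta\to0.
\end{equation}

A placement is \emph{shortest} if its length is $L_\theta(X)$. It is \emph{optimal} if it also has the least reverse length among shortest placements. A null-homotopic component with no ends contributes only a scalar to $[X]$, and we always discard such components. The placements of bounded length then stay in a compact set. By Lemma~\ref{lem:dist}, replacing edges by geodesics increases neither length. Hence optimal placements exist, and we can choose one whose edges and circles are geodesics.

\begin{lemma}\label{lem:opt}
An optimal placement has the following properties.
\begin{itemize}
\item[(a)] It misses the chosen half-planes. If $\theta=0$, then it lies in $D$.
\item[(b)] Suppose that a trivalent vertex is at an ordinary point and that none of its edges is constant. Then the edges extend from it in three different directions. If these directions are all singular, then either they make angles of $2\pi/3$, or two of them are opposite.
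\end{itemize}
\end{lemma}

We call the last two kinds of vertex a \emph{Y} and a \emph{T}, respectively.

\begin{proof}
It suffices, in each forbidden case, to give a change that increases neither length and decreases their sum.

(a) Orthogonal projection onto a singular line replaces two coordinates by their average. It increases neither $\kappa(u)$ nor $\kappa(-u)$, and it decreases their sum unless $u$ is parallel to the line. Project each half-plane onto its boundary. For $\theta=0$, project each strip onto its base and collapse each sector to its apex. If the sum of the lengths does not decrease, then any part of the placement that moves is parallel to the boundary of a single half-plane or strip. Such a part is a null-homotopic component with no ends, and these have been discarded.

(b) By symmetry, suppose that the vertex is a source. If two edges have the same direction $u$, then move the vertex by $\epsilon u$. The length changes by at most $\epsilon(\kappa(-u)-2\kappa(u))\leq0$.

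The only other case to exclude is that of three consecutive singular directions $u'$, $u=u'+u''$ and $u''$. Move the vertex by $\epsilon u$, and rejoin the outer edges by the segments $-\epsilon u''$ and $-\epsilon u'$. Since $\kappa(\pm u')=\kappa(\pm u'')=\kappa(\mp u)$, the length changes by $\epsilon(\kappa(u)-2\kappa(-u))\leq0$.

In both cases, the estimate for the reverse length is obtained by replacing $u$ with $-u$. The sum of the two estimates is negative.
\end{proof}

\begin{lemma}\label{lem:skein}
Suppose that the reduced web $V$ occurs in $[X]$.
\begin{itemize}
\item[(a)] Let $\Gamma\subset\Sigma$ be a finite embedded graph with straight edges, which meets the slits only at their apexes. Suppose that $X$ has a placement of length $r$ that sends vertices to vertices of $\Gamma$ and edges to edge paths. Then $V$ has a placement of length at most $r$ that consists of geodesics between vertices of $\Gamma$.
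\item[(b)] $L_\theta(V)\leq L_\theta(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Perturb the placement, together with its prolongations, to a generic drawing whose crossings are all close to vertices of $\Gamma$. This is possible because nothing crosses a slit. Remove the crossings by (R1). We obtain webs, each with a placement of length $r$ in $\Gamma$.

Now apply (R2)--(R5) to these webs, keeping track of a placement of each, which need not be embedded. The boundary of a disc face lifts to $\widetilde\Sigma$. In (R3) and (R4), place the new arcs along the geodesics between the lifted corners. By \eqref{eq:square} and \eqref{eq:small}, the length does not increase. The process ends with reduced webs, and $V$ is among them by Theorem~\ref{thm:basis}(a).

(b) Apply (a) to the image of an optimal placement, using Lemma~\ref{lem:opt}(a).
\end{proof}

Call a diagram \emph{irreducible}, for the given $\theta$, if no shortest placement is constant on an edge between two trivalent vertices. For an irreducible diagram, Lemma~\ref{lem:opt}(b) applies at every ordinary trivalent vertex.

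\begin{lemma}\label{lem:irred}
Every reduced web $V$ occurs in $[Y]$, for some irreducible diagram $Y$ with $L_\theta(Y)\leq L_\theta(V)$.
\end{lemma}

\begin{proof}
Start with $Y=V$. If a shortest placement of $Y$ is constant on an edge between trivalent vertices, then apply (R1) to that edge. The two new diagrams have fewer vertices and inherit placements of no greater length. Since $V$ occurs in one of them, we can continue by induction.
\end{proof}

Note that $Y$ need not be planar. This is the freedom used in the next two sections.

\section{Placements in the dual graph}\label{sec:int}

In this section, $\theta=0$. An edge path in $D$ has length $1/3$ for each arrow traversed forwards and $2/3$ for each arrow traversed backwards. Thus its length is its cost.

\begin{lemma}\label{lem:integral}
Let $Y$ be an irreducible diagram, or a single path between two special points. Then $Y$ has an optimal placement that sends vertices to vertices of $D$ and edges to edge paths.
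\end{lemma}

\begin{proof}
Both $\kappa(u)$ and $\kappa(-u)$ are linear on each chamber. Hence a regular segment can be replaced by a fine staircase of singular segments, without changing either length. So there are optimal placements in which all segments are singular. We cut such a placement into segments at its vertices, its bends and its passages through special points. By optimality, the two segments at an ordinary bend are not parallel.

The \emph{offset} of a segment parallel to $\omega_j$ is the value of $x_{j+1}-x_{j+2}$ on it, with indices modulo $3$. This is well defined modulo $\ZZ$. We call the segment \emph{fractional} if its offset is not an integer. A fractional segment cannot meet a special point. Choose the placement to have as few fractional segments as possible and, subject to this, as few segments as possible. We claim that no segment is fractional.

Join the two opposite segments at each T. This groups the segments into straight \emph{lines}, each of which is a path or a circle. Consider the graph whose edges are the fractional lines, joined to each other at the Y's, with all other ends left free. The three offsets at a Y sum to zero, so no Y has degree one in this graph.

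There are two shapes of Y, with outward directions $\omega_j$ or $-\omega_j$, and a line between two Y's joins different shapes. Hence, if the graph is non-empty, then it contains a circular line, a path with two free ends, or a cycle of even length. Change the offsets of the lines in this subgraph by $s$ and $-s$ alternately, and keep all other offsets fixed.

The three lines at each Y remain concurrent. Each bend and each T follows the intersection of two non-parallel lines. We therefore obtain a family of placements, for $s$ near $0$, in which both lengths are affine functions of $s$. By optimality, both are constant. Increase $s$ until an offset becomes an integer or a segment shrinks to a point. Until then, every moving point lies on a fractional line, so no special point is encountered. If an offset becomes an integer, then there are fewer fractional segments. Otherwise there are fewer segments, and no more fractional ones. This contradicts our choice and proves the claim.

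Every ordinary bend or trivalent vertex now lies on two non-parallel lines with integer offsets, and so is at a point of $\Pi$. By Lemma~\ref{lem:opt}(a), the placement lies in $D$. There the points of $\Pi$ are the vertices, and the segments with integer offsets run along arrows.
\end{proof}

\begin{theorem}\label{thm:integral}
For every reduced web $V$, we have $L_0(V)=\II(W,V)$. Furthermore, this is the cost of an embedded representative of $V$.
\end{theorem}

\begin{proof}
A drawing transverse to $W$ can be pushed into the dual graph, giving a placement whose length is its cost. Hence $L_0(V)\leq\II(W,V)$. It remains to find an embedded representative of cost at most $L_0(V)$.

Choose $Y$ as in Lemma~\ref{lem:irred}. By Lemma~\ref{lem:integral}, it has a drawing of cost at most $L_0(V)$. Removing the crossings by (R1) gives webs of the same cost. So it suffices to show that (R3) and (R4) can be carried out with embedded arcs, without increasing the cost.

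Let $F$ be the face in question. Then $W\cap F$ is a non-elliptic web in a disc, and we apply Lemmas~\ref{lem:dist} and~\ref{lem:integral} to its own dual complex. They show that any two vertices of this complex are joined by an edge path that is shortest in both directions. Route the new arcs along such paths. By \eqref{eq:square} and \eqref{eq:small}, their total cost is at most that of the sides of $F$.

If there are two arcs and their paths meet, then take the first and last vertices of the second path that lie on the first. Between these vertices, reroute the second path along the first, which does not change its cost. The paths now have connected intersection, and their ends do not interlace on $\partial F$. Hence they can be pushed apart.
\end{proof}

\section{Regular placements and leading coefficients}\label{sec:lead}

In this section, $\theta$ is generic. A placement is \emph{regular} if all its segments are regular. Constant edges are allowed.

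\begin{proposition}\label{prop:regular}
Every reduced web $V$ has a shortest placement that is regular.
\end{proposition}

\begin{proof}
Choose $Y$ as in Lemma~\ref{lem:irred}, and take an optimal placement of $Y$ by geodesics. Cut it into segments at its vertices and at special points. Any closed straight lines are already regular, and we leave them alone. We first remove the null segments.

Give each ordinary trivalent vertex a small displacement, and keep the special points fixed. The length $\sum_s\kappa(u_s)$, where $u_s$ is the vector of the segment $s$, is a convex function of the displacements, with a minimum at zero. Hence there are subgradients $\xi_s$ of $\kappa$ at $u_s$ that balance at each ordinary vertex. Explicitly, $\xi_s\in\RR^3$ is a probability vector, supported on the largest coordinates of $u_s$, and the three vectors $\xi_s$ at an ordinary vertex sum to $(1,1,1)$.

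Call $s$ \emph{split} if $\xi_s$ is not a basis vector. A split segment is null, and the support of $\xi_s$ is a pair determined by its direction. Suppose that a segment at an ordinary vertex is split, with support $\{1,2\}$ say. Then there must be further non-integer entries in each of the coordinates $1$ and $2$. By Lemma~\ref{lem:opt}(b), no other segment at this vertex has the same support. So the other two are split, with supports $\{1,3\}$ and $\{2,3\}$. The split segments would therefore form a honeycomb. By Lemma~\ref{lem:honey}, there are none.

For a null segment $s$, let $y_s$ be the difference, after the displacement, of the two coordinates of $u_s$ that were largest. The linear forms $y_s$ are independent. Indeed, the null segments at an ordinary vertex have different directions, and the corresponding forms $x_{j+1}-x_{j+2}$ are pairwise independent. So a linear relation among the $y_s$ involves either none or all three of the segments at each ordinary vertex, and its support would be a honeycomb.

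We can thus choose a small displacement for which the $y_s$ have prescribed signs. Choose these so that, for every $s$, the coordinate selected by $\xi_s$ is the unique largest coordinate of $u_s$. Then $\kappa(u_s)=\langle\xi_s,u_s\rangle$ both before and after the displacement. By the balancing condition, the length is unchanged. We now have a shortest placement of $Y$ with no null segments.

Its image is a finite embedded graph $\Gamma$. Move the ordinary vertices of $\Gamma$ slightly, carrying the placement with them. Since there are no null segments, the length is an affine function of this motion, and hence it is constant. So we may assume that the vertices of $\Gamma$ lie in a general set. All our changes were small, so Lemma~\ref{lem:opt}(a) shows that $\Gamma$ meets the slits only at their apexes. By Lemma~\ref{lem:skein}(a), $V$ has a placement of length at most $L_\theta(Y)\leq L_\theta(V)$, made of geodesics between points of a general set. This placement is regular.
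\end{proof}

Take $E$ and $\phi$ as in Proposition~\ref{prop:glue}, with $Q$ containing the special points. For each marked point $o$, choose a non-zero $v_o\in\CC^3$ and a non-zero covector $f_o$ with $f_o(v_o)=0$. View them as constants in the trivialisation at $z_o$, and transport them along the slit. This gives a decorated local system $\cE$ over $K$.

Suppose that a diagram $X$ has a placement of length $r$ in $Q$. The tensors at its vertices are integral with respect to the lattices $\phi(x)$, and so (T1) gives
\begin{equation}\label{eq:upper}
 \deg\,[X](\cE)\leq r .
\end{equation}

Now suppose that the placement is regular. Call a point of $\Sigma$ a \emph{node} if it is special, or is the image of a vertex or a bend, and cut the placement at all nodes. The part of $X$ that lies over a node $z$ defines an invariant multilinear form $T_z$, with integer coefficients. It has a vector argument for each arriving segment, a covector argument for each departing segment, and an argument for each end at $z$.

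Substitute the vector $p_i$ of its chamber for each arriving segment, the covector $q_i$ of its chamber for each departing segment, and $v_o$ or $f_o$ for each end. This turns $T_z$ into a polynomial $\ol T_z$. By (T2),
\begin{equation}\label{eq:product}
 t^r\,[X](\cE)\equiv c\prod_z\ol T_z \pmod{\mathfrak m},
\end{equation}
for some non-zero $c\in\CC$.

Let $J_z$ be the ideal generated by the polynomials $q_i(p_i)$ and $q_i(p_{i+1})$, together with the $f_o(v_o)$ for $z_o=z$. It is prime, by Lemma~\ref{lem:prime}, since each $f_o(v_o)$ is an irreducible polynomial in its own set of variables.

\begin{proposition}\label{prop:nonzero}
For a regular shortest placement of a reduced web $V$, we have $\ol T_z\notin J_z$ at every node $z$.
\end{proposition}

\begin{proof}
Suppose that $\ol T_z\in J_z$. By averaging over $\SL_3$, we may write $\ol T_z$ as a combination of the generators of $J_z$, with coefficients that are invariant and multihomogeneous. Polarise these coefficients. This gives an invariant multilinear form whose difference from $T_z$ vanishes under the substitution. In other words, the difference vanishes when it is symmetrised over the arguments that receive the same variable. It is therefore a sum of invariant forms, each antisymmetric in two such arguments.

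Thus $T_z$ is a sum of invariant forms of the following kinds.
\begin{itemize}
\item[(i)] Two ends $v_o$ and $f_o$ are contracted, or the form is antisymmetric in two copies of the same $v_o$ or the same $f_o$.
\item[(ii)] An arriving segment is contracted with a departing segment, and their rays $p$ and $q$ are adjacent.
\item[(iii)] The form is antisymmetric in two arriving segments with the same ray $p$, or in two departing segments with the same ray $q$.
\end{itemize}
In case (iii), the form factors through the volume form or its dual, so we may suppose that the two segments meet at a trivalent vertex. By the first fundamental theorem of invariant theory, the remaining factor in each case is a combination of diagrams. Substituting these for $T_z$ expresses $[V]$ in terms of diagrams with placements of length $L_\theta(V)$. The terms of kind (i) vanish. We show that all the others can be shortened.

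In case (ii), both segments lie in the half-plane formed by the three chambers that touch $p$ or $q$. Take a chart in which $p$ is the ray of $-\omega_3$ and $q$ is the ray of $\omega_1$, permuting the coordinates if necessary. The arriving vector $u'$ has unique largest coordinate $3$, while the departing vector $u$ has unique largest coordinate $1$. Hence $\kappa(u'+u)<\kappa(u')+\kappa(u)$, and cutting the corner reduces the length.

In case (iii), suppose that the two segments arrive at a sink and that $p$ is the ray of $-\omega_3$. Move the sink from $z$ by $-\epsilon\omega_3$. Both arriving vectors have unique largest coordinate $3$, so each segment becomes shorter by $2\epsilon/3$. The third edge becomes longer by $\epsilon/3$, and so the total length decreases. For two departing segments, move the source along the ray $q$ instead.

So $V$ occurs in some $[X]$ with $L_\theta(X)<L_\theta(V)$. This contradicts Lemma~\ref{lem:skein}(b).
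\end{proof}

\section{The canonical pairing}\label{sec:pairing}

We can now combine the two descriptions of the shortest length.

\begin{theorem}\label{thm:main}
Let $V$ be a reduced web and let $W$ be a reduced $\cA$-web that fills $S$. Then
\[
 V\trop(\ell_W)=\II(W,V).
\]
In particular, when $S$ is a polygon, this holds for all reduced $V$ and $W$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:basis}(b), we can write
\begin{equation}\label{eq:laurent}
 x^{\bk}\,[V]=\sum_{\bn}c_{\bn}x^{\bn},
\end{equation}
where all exponents are non-negative and all $c_{\bn}\neq0$. Let $\theta$ be generic and put
\[
 \ell=\bigl(L_\theta(X_1),\dots,L_\theta(X_N)\bigr).
\]
By Proposition~\ref{prop:regular}, we can choose regular shortest placements of $V$ and of each $X_j$. Choose also shortest placements of the finitely many webs $V_{\bn}$ that correspond to the terms of \eqref{eq:laurent}. Let $Q$ be a compact set containing all of these placements and the special points.

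By Proposition~\ref{prop:nonzero} and Lemma~\ref{lem:prime}, we can choose the circuits and decorations at the special points so that none of the factors $\ol T_z$ for $V$ and the $X_j$ vanishes there. At an ordinary node, the factors do not vanish either, because every $3$-circuit is obtained from the standard one by $\SL_3$ and rescaling. For the resulting $\cE$, equation \eqref{eq:product} gives
\[
 \deg\,[V](\cE)=L_\theta(V),\qquad\deg x_j(\cE)=\ell_j .
\]
Evaluating \eqref{eq:laurent} at $\cE$ now shows that $L_\theta(V)\leq V\trop(\ell)$.

For the reverse inequality, let $X$ be the union of $V$ with $k_j$ copies of each $X_j$. By \eqref{eq:laurent} and Theorem~\ref{thm:basis}, each $V_{\bn}$ occurs in $[X]$. Hence \eqref{eq:upper} and Lemma~\ref{lem:skein}(b) give
\[
 \langle\bn,\ell\rangle=\deg\,[V_{\bn}](\cE)\leq L_\theta(V_{\bn})\leq L_\theta(X)\leq L_\theta(V)+\langle\bk,\ell\rangle .
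\]
Taking the maximum over $\bn$, we obtain $V\trop(\ell)\leq L_\theta(V)$. Thus
\[
 L_\theta(V)=V\trop\bigl(L_\theta(X_1),\dots,L_\theta(X_N)\bigr)
\]
for all generic $\theta$. By \eqref{eq:cont}, the same holds for $\theta=0$. The result then follows from Theorem~\ref{thm:integral} and \eqref{eq:ell}.
\end{proof}

\begin{remark}
For a polygon, it follows that $W\mapsto\II(W,V)$ is the restriction of a convex, positively homogeneous, piecewise linear function with integer slopes, in the coordinates of any triangulation. None of these properties is apparent from the definition of $\II$ as a discrete minimum.
\end{remark}

To exchange the roles of the two webs, reverse the orientation of $S$ and replace $\MM$ by a set with one point in each boundary interval. Gathering the ends of a reduced $\cA$-web $W$ at the new marked points turns it into a reduced web. Separating the ends of a reduced web $V$ turns it into a reduced $\cA$-web. Thus $W\trop$ and $\ell_V$ are defined, with respect to any triangulation for the new marked points.

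\begin{theorem}\label{thm:recip}
If $W$ fills $S$, and so does $V$ when its ends are separated, then
\[
 V\trop(\ell_W)=W\trop(\ell_V).
\]
In particular, this holds for all reduced webs in a polygon.
\end{theorem}

\begin{proof}
The points $\ell_W$ and $\ell_V$ do not depend on the choice of embedded representatives \cite[Thm~1.1]{SSW}. So, by Theorems~\ref{thm:main} and~\ref{thm:integral}, each side is the least total weight of the crossings of two transverse embedded representatives of $V$ and $W$. The weight of a crossing is unchanged when we both exchange the webs and reverse the orientation of $S$.
\end{proof}

On a general surface, the filling hypothesis is what makes the dual complex a deformation retract of $S$. Without it, the vertices of the dual complex have non-trivial stabilisers in the universal cover, and Lemma~\ref{lem:prime} no longer describes the local situation. Punctures cause a similar difficulty. We have not proved the formula in these cases. Nor have we shown that a web function and the corresponding theta function have the same Newton polytope, which is what would be needed to transfer Theorem~\ref{thm:main} to the theta basis.

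\end{document}
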